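\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Ahat}{\widehat{\mathbb{A}}_{\mathrm{inf}}}
\newcommand{\Prism}{\boldsymbol{\Delta}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ett}{\textup{\'et}}
\newcommand{\ket}{\textup{k\'et}}
\newcommand{\proket}{\textup{prok\'et}}
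\newcommand{\isom}{\xrightarrow{\ \sim\ }}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\spa}{Spa}
\DeclareMathOperator{\Kos}{Kos}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Logarithmic $\Ainf$-cohomology via normalized cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Diao and Yao which compares the log
$\Ainf$-cohomology of an admissibly smooth log formal scheme with its Kummer \'etale,
log de Rham, log prismatic and log crystalline cohomology.

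The main point is that a normalized \v{C}ech $n$-cochain on the log prismatic site
becomes divisible by $\varphi^{-1}(\mu)^n$ when it is restricted to Galois orbits. This
gives a direct map from log prismatic cohomology to the d\'ecalage of pro-Kummer \'etale
cohomology, with no $q$-crystalline or derived theory in between.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{DY}, Diao and Yao define $\Ainf$-cohomology for a large class of log smooth
formal schemes, which contains the smooth ones of \cite{BMS1} and the semistable ones of
\cite{CK}. They then compare it with the other integral $p$-adic cohomology theories. Our
purpose is to give a simpler proof of their comparison theorem.

The following notation is in force throughout. We are given a perfectoid field $C$ over
$\Q_p$ with a compatible system of primitive roots of unity $\zeta_n$, $n\ge1$. Its ring
of integers is $\mO$, with maximal ideal $\fm$ and residue field $k$. Put
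\[
A=\Ainf=W(\mO^\flat),\quad q=[(1,\zeta_p,\zeta_{p^2},\dots)],\quad \mu=q-1,\quad
\mu_1=\varphi^{-1}(\mu),\quad \xi=\mu/\mu_1 .
\]
Thus $A/\xi=\mO$. We are also given a sharp, saturated, uniquely divisible monoid
$N_\infty$ and a pre-log structure $\alpha:N_\infty\to\mO$ which is split, that is,
sends nonzero elements to $\fm$. Let $\mS=(\spf\mO,N_\infty)^a$. The map
$n\mapsto[(\alpha(n),\alpha(n/p),\dots)]$, together with $\delta_{\log}=0$, makes
$(A,(\xi),N_\infty)$ a pre-log prism. All $A$-algebras used as bases carry the induced
pre-log structure.

\begin{definition}
A log $p$-adic formal scheme $(\fX,\mM)$ is \emph{admissibly smooth} over $\mS$ if it is
the saturated base change of an integral, log smooth map $\fX_0\to(\spf\mO,N)^a$ of fs
log formal schemes, along a map $N\to N_\infty$ from a sharp fs
monoid.\footnote{In \cite{DY} the map from $\fX_0$ is also required to be
pseudo-saturated. We do not need this condition.}
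\end{definition}

\subsection*{The comparison isomorphisms}

Let $X$ be the log adic generic fiber of $\fX$. A map to $X$ is Kummer \'etale if it is,
\'etale locally, a saturated base change of a Kummer \'etale map of locally noetherian fs
log adic spaces. The sites $X_{\ket}$ and $X_{\proket}$ and their structure sheaves are
formed from these maps as in \cite{DLLZ}. Let $\nu:X_{\proket}\to\fX_{\ett}$ be the
projection and let $\Ahat$ be the derived $p$-completion of
$W(\widehat\mO_X^{\flat+})$. One sets
\[
\mK=R\nu_*\Ahat,\qquad A\Omega^{\log}_{\fX}=L\eta_\mu\mK,\qquad
R\Gamma_{\Ainf}(\fX)=R\Gamma(\fX_{\ett},A\Omega^{\log}_{\fX}).
\]

\begin{theorem}[Diao--Yao]\label{thm:main}
For $\fX$ admissibly smooth over $\mS$ there are the following isomorphisms, functorial
in $\fX$. Those in \textup{(3)}, \textup{(4)} and \textup{(5)} commute with Frobenius.
\begin{enumerate}
\item \'Etale: if $C$ is algebraically closed and $X$ is proper, then
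\[
R\Gamma_{\Ainf}(\fX)\otimes^L_AA[1/\mu]\isom
R\Gamma_{\ket}(X,\Z_p)\otimes^L_{\Z_p}A[1/\mu].
\]
\item De Rham:
$R\Gamma_{\Ainf}(\fX)\otimes^L_AA/\xi\isom R\Gamma_{\mathrm{logdR}}(\fX/\mS)$.
\item Prismatic:
$R\Gamma_{\Prism}(\fX/(A,N_\infty))\hot^L_{A,\varphi}A\isom R\Gamma_{\Ainf}(\fX)$.
\item Crystalline:
$R\Gamma_{\Ainf}(\fX)\hot^L_AW(k)\isom
R\Gamma_{\mathrm{logcrys}}(\fX_k/(W(k),N_\infty))$.
\item Absolute crystalline:
$R\Gamma_{\Ainf}(\fX)\hot^L_A\Acris\isom
R\Gamma_{\mathrm{logcrys}}(\fX_{\mO/p}/(\Acris,N_\infty))$.
\end{enumerate}
\end{theorem}

In (4) and (5), $\fX$ is understood to be quasi-compact. This is implicit in \cite{DY}
and is a standing convention in the sequel \cite{DDY}. It cannot be dropped: these
completed tensor products do not commute with infinite products, so both statements fail
for an infinite disjoint union of copies of $\mS$.

We deduce all five parts from one statement about the complex $\Prism_{\fX}$ on
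$\fX_{\ett}$ which computes log prismatic cohomology over $(A,(\xi),N_\infty)$.

\begin{theorem}\label{thm:key}
There is an isomorphism $\Prism_{\fX}\isom L\eta_{\mu_1}\mK$, functorial in $\fX$ and
compatible with Frobenius.
\end{theorem}

\subsection*{Normalized cochains}

Let us describe the proof. Evaluation on perfectoid covers gives a map
$\Prism_\fX\to\mK$, and the difficulty is to lift it to $L\eta_{\mu_1}\mK$. On the log
prismatic site, consider the sheaf $\mP$ of lifts of a finite set $\Sigma$ of sections of
$\mM^{\gp}$. If $\Sigma$ contains coordinates, then the powers of $\mP$ are represented by
completed polynomial rings, and their functions compute $\Prism_\fX$. The group
$\Gamma=\widehat\Z^\Sigma$ acts on $\mP$ by multiplying lifts by powers of $q$, so it
acts trivially modulo $\mu_1$. Now let $f$ be a function on $\mP^{n+1}$ which vanishes
whenever two neighbouring arguments agree. Then
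\[
f(x,\ \gamma_1x,\ \gamma_1\gamma_2x,\ \dots,\ \gamma_1\cdots\gamma_nx)
\]
is an $n$-fold finite difference of $f$, and so it is divisible by $\mu_1^n$. Hence the
obvious map from \v{C}ech cochains to group cochains already lands in $\eta_{\mu_1}$.
Modulo $\xi$, explicit cocycles show that it is surjective on cohomology, and a count of
ranks shows that it is bijective.

\subsection*{Relation to earlier work}

The proof in \cite{DY} has three independent parts. The \'etale comparison comes from a
primitive comparison theorem, which rests on a study of polyhedral cones. The de Rham
comparison comes from a Hodge--Tate comparison for $A\Omega^{\log}$, constructed with log
cotangent complexes. The prismatic comparison is proved for log free algebras through log
$q$-crystalline cohomology and is then extended by animation. None of these steps occurs
below.

Other proofs of the prismatic comparison also pass through an intermediate theory. It is
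$q$-crystalline cohomology in \cite[\S17]{BS} (smooth case) and \cite[\S8]{Kos}
(semistable case), and it is the $q$-Higgs complex in \cite{Tsuji, Tian}, where
coefficients are allowed. The crystalline comparison with coefficients in \cite{DDY} uses
$q$-crystals. The argument of \cite[\S9]{BMS2} uses the description of Frobenius in terms
of $L\eta$, together with quasisyntomic descent.

Several of our ingredients are borrowed. Obtaining functoriality by enlarging the set of
coordinates is the method of \cite[\S12]{BMS1}, and \cite[\S17]{BS} and \cite[\S8]{Kos}
are the closest precedents for our construction. That the Galois action on envelopes is
trivial modulo $q-1$ is used in \cite[\S16]{BS} and \cite{MT}. For \v{C}ech--Alexander
complexes and continuous cochains in an arithmetic setting, see \cite{DZ}.
Section~\ref{sec:local} adapts the toric computation of \cite[\S9]{BMS1} and
\cite[\S3]{CK}. Section~\ref{sec:etale} uses Frobenius and Artin--Schreier theory as in
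\cite[\S5]{Sch13}, and the idea of drawing the required finiteness from the integral
theory is found in \cite{Bhatt}, \cite[\S9]{GR} and \cite[\S8]{KY}. What we add is the
finite difference argument (Proposition~\ref{prop:div}), and the observation that it can
be run on a \v{C}ech complex which requires no envelopes (Lemma~\ref{lem:rep}).

From \cite{DY} we take only the objects appearing in the statement of
Theorem~\ref{thm:main}. On the prismatic side we quote three basic theorems of Koshikawa
(Theorem~\ref{thm:kos}). They do not involve the generic fiber, and the proof in
\cite{DY} relies on them too. We use no result of \cite{KY}.

\section{Preliminaries}

This section fixes notation and states the results that we quote. Completions of
$A$-modules are $(p,\xi)$-adic, which is the same as $(p,\mu_1)$-adic. A module is
\emph{topologically free} if it is the completion of a free module. For a complex $L$,
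the symbol $L/f$ denotes the derived reduction.

\subsection{Powers of $q$}

Let $a\mapsto\zeta^a$ be the character of $(\widehat\Z\otimes\Q)/\widehat\Z=\Q/\Z$ with
$\zeta^{1/n}=\zeta_n$. For $a\in\widehat\Z\otimes\Q$ put
$q^a=[(\zeta^a,\zeta^{a/p},\dots)]\in A$. We use three elementary facts.
\begin{itemize}
\item If $a\in\widehat\Z$, then $q^a-1\in\mu A$, and $(q^a-1)/\mu$ is congruent modulo
$\xi$ to the image of $a$ in $\Z_p$.
\item If $a\in\Q\smallsetminus\Z$, then $q^a-1$ divides $\mu_1$. Indeed, it is a unit if
$a\notin\Z[1/p]$, and it is a unit multiple of $\varphi^{-r}(\mu)$ if $a$ has denominator
$p^r$.
\item We have $\xi\equiv p\pmod{\mu_1}$, and the image of $\mu_1$ in $\mO$ is
$\zeta_p-1$.
\end{itemize}
Let $W(\fm^\flat)=\ker(A\to W(k))$. This ideal contains $\mu$ and $\mu_1$. The ring
$A/\varphi^{-r}(\mu)$ is $p$-torsion free and $p$-complete, and its reduction modulo $p$
is a quotient of $\mO^\flat$ by a principal ideal. Hence it has no nonzero element killed
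by $W(\fm^\flat)$.

\subsection{The d\'ecalage operator}

For an $f$-torsion free complex $L$, one sets
$(\eta_fL)^n=\{x\in f^nL^n: dx\in f^{n+1}L^{n+1}\}$. By \cite[\S6]{BMS1}, this induces a
functor $L\eta_f$ on the derived category. It commutes with sheafification and satisfies
\begin{equation}\label{eq:eta}
H^n(L\eta_fL)\cong H^n(L)/H^n(L)[f],\qquad L\eta_{fg}=L\eta_fL\eta_g,\qquad
(L\eta_fL)/f\cong(H^\bullet(L/f),\beta),
\end{equation}
where $\beta$ is the Bockstein differential. If $L$ lies in nonnegative degrees and
$H^0(L)$ is $f$-torsion free, there is a natural map $L\eta_fL\to L$. On $H^n$, its kernel
and cokernel are killed by $f^n$.

The next lemma is a form of results in \cite{Bhatt} and \cite[\S3]{CK}.

\begin{lemma}\label{lem:almost}
Let $u:L\to L'$ be a map of derived $p$-complete objects of $D(A)$, with cone $Z$. Suppose
that $\fm^\flat$ kills $H^*(Z/p)$.
\begin{enumerate}
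\item The ideal $W(\fm^\flat)$ kills $H^*(Z)$.
\item If $H^*(L/\mu_1)$ has no nonzero element killed by $W(\fm^\flat)$, then
$L\eta_{\mu_1}u$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reduction of $W(\fm^\flat)\otimes^L_AZ$ modulo $p$ is
$\fm^\flat\otimes_{\mO^\flat}Z/p=0$. So $Z$ is the derived $p$-completion of
$W(k)\otimes^L_AZ$.

(2) By (1), $W(\fm^\flat)^2$ kills $H^*(Z/\mu_1)$, so the boundary maps to $H^*(L/\mu_1)$
vanish. The Bockstein complexes of $L$, $L'$ and $Z$ therefore form a short exact
sequence. The last one is acyclic, since $L\eta_{\mu_1}Z=0$. By \eqref{eq:eta},
$L\eta_{\mu_1}u$ is an isomorphism modulo $\mu_1$. It is also an isomorphism after
inverting $\mu_1$.
\end{proof}

\subsection{Group cochains}

We write $\mC(\Gamma,M)$ for the complex of normalized continuous inhomogeneous cochains.
Let $\Gamma=\widehat\Z^d$, with standard generators $\sigma_1,\dots,\sigma_d$, act
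continuously on a complete $A$-module $M$. Restriction to $\Z^d$ gives a
quasi-isomorphism, natural in $M$,
\begin{equation}\label{eq:kos}
\mC(\Gamma,M)\isom\Kos(M):=\Kos(M;\sigma_1-1,\dots,\sigma_d-1);
\end{equation}
compare \cite[\S7]{BMS1}. If $M$ is a ring with trivial action, then $H^*(\Gamma,M)$ is
the exterior $M$-algebra on the $d$ projections $\pi_i:\Gamma\to\Z_p$.

\subsection{Log prismatic cohomology}

Let $\fU\to\fX$ be \'etale. An object of Koshikawa's site $(\fU/(A,N_\infty))_{\Prism}$
is an integral log prism $(B,\xi B,\mM_B)$ over $(A,(\xi),N_\infty)$, with a map
$f:\spf B/\xi\to\fU$ over $\mO$ and an identification $\mM_B|_{\spf B/\xi}=f^*\mM$ under
$N_\infty$. Prisms are bounded, and the topology is the strict \'etale one
\cite[\S4]{Kos}. The structure of a log prism includes a homomorphism $\delta_{\log}$ from
$\mM_B$ to $\mO_B=\mO_{\spf B}$ with the group law $a+b+pab$. It satisfies
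$\delta(\alpha(m))=\alpha(m)^p\delta_{\log}(m)$, and it extends uniquely to
$\mM_B^{\gp}$. There is an exact sequence
\begin{equation}\label{eq:lift}
1\lra1+\xi\mO_B\lra\mM_B^{\gp}\lra f^*\mM^{\gp}\lra1,
\end{equation}
and $\mM_B$ is the preimage of $f^*\mM$. Every torsor under $1+\xi\mO_B$ is trivial.
Indeed, this sheaf is complete for a filtration with graded pieces $\mO_B/\xi$, which
have no $H^1$ on an affine formal scheme.

The charts of Lemma~\ref{lem:chart} below show that $\fX$ and its base changes are smooth
in the sense of \cite{Kos}.

\begin{theorem}[Koshikawa {\cite[5.3, 5.5, 6.3]{Kos}}]\label{thm:kos}
There are the following functorial isomorphisms. The last two commute with Frobenius.
\begin{enumerate}
\item There are $\mO_\fX$-linear isomorphisms
$\mH^n(\Prism_\fX/\xi)\cong\Omega^n_{\fX/\mS}$ with the sheaves of continuous log
differentials. They carry the Bockstein differential to the de Rham differential.
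\item Let $\fX$ be quasi-compact. For a map of bounded pre-log prisms
$(A,(\xi),N_\infty)\to(B,I,N_\infty)$, let $\fX'$ be the base change of $\fX$ to
$(B/I,N_\infty)$. Then
\[
R\Gamma_{\Prism}(\fX/(A,N_\infty))\hot^L_AB\cong R\Gamma_{\Prism}(\fX'/(B,N_\infty)).
\]
\item Let $(B,(p),N_\infty)$ be a pre-log prism with $\delta_{\log}=0$, and let
$J\subset B$ be a PD ideal containing $p$. Let $\psi:(B/J,N_\infty)\to(B/p,N_\infty)$ be
induced by Frobenius. If $Y$ is smooth and of Cartier type over $(B/J,N_\infty)$, then
\[
R\Gamma_{\Prism}(\psi^*Y/(B,N_\infty))\cong R\Gamma_{\mathrm{logcrys}}(Y/(B,N_\infty)).
\]
\end{enumerate}
\end{theorem}

In (1) we have trivialized the Breuil--Kisin twists by $\xi$. In (2), note that $\fX$ is
quasi-separated, since its underlying space is locally noetherian.

\section{Local computations}\label{sec:local}

Here we compute $L\eta_{\mu_1}\mK$ in a chart. The outcome is
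Proposition~\ref{prop:local}.

\subsection{Small charts}

\begin{definition}
An affine \'etale $\fU=\spf R\to\fX$ is \emph{small} if it has a strict \'etale
$\mS$-map to $(\spf\mO\hot_{\Z[N_\infty]}\Z[Q],Q)^a$, where
\begin{itemize}
\item $Q$ is a saturated monoid containing $N_\infty$, with
$Q^{\gp}=N_\infty^{\gp}\oplus\Z^d$;
\item $\Z[Q]$ is a flat and finitely presented $\Z[N_\infty]$-algebra.
\end{itemize}
We call this a \emph{chart}. Its \emph{coordinates} are the images
$t=\{t_1,\dots,t_d\}\subset\mM^{\gp}(\fU)$ of the basis of $\Z^d$.
\end{definition}

The forms $d\log t_i$ are then a basis of $\Omega^1_{\fU/\mS}$.

\begin{lemma}\label{lem:chart}
The small objects form a basis of $\fX_{\ett}$.
\end{lemma}

\begin{proof}
By Kato's criterion \cite[3.5]{Kato}, near a given point $\fX_0$ is strictly \'etale over
$\mO\hot_{\Z[N]}\Z[P]$. Here $N\to P$ is an injection of fs monoids, and the torsion
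subgroup $T$ of $P^{\gp}/N^{\gp}$ has order prime to $p$. After localizing $P$ we may
assume that $P/P^\times$ is the characteristic monoid at the point. Then $N\to P$ is
integral.

An integral map of fs monoids becomes saturated after saturated base change along
$N\to\frac1nN$, for a suitable $n$ (see \cite[Appendix A]{IKN} or
\cite[\S I.4.9]{Ogus}). Let $\frac1nN\to P'$ be this base change. The map $N\to N_\infty$
extends to $\frac1nN$, and the ordinary pushout $Q'=P'\sqcup_{\frac1nN}N_\infty$ is
saturated. The algebra $\Z[Q']$ is finitely presented over $\Z[N_\infty]$, and it is flat
by \cite[4.1]{Kato}. Since $N_\infty^{\gp}$ is divisible, we have
$Q'^{\gp}\cong N_\infty^{\gp}\oplus\Z^d\oplus T$. Since $Q'$ is saturated, it follows that
$Q'=Q\oplus T$. As $\Z_p[T]$ is \'etale over $\Z_p$, the monoid $Q$ gives a chart.
\end{proof}

Fix a small $\fU=\spf R$ with a chart, and let $U$ be its generic fiber. Choose an \'etale
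algebra $D_0$ over $A\otimes_{\Z[N_\infty]}\Z[Q]$ which lifts $R/p$. Put
$Q_\infty=\bigcup_n\frac1nQ\subset N_\infty^{\gp}\oplus\Q^d$. For $\chi\in(\Q/\Z)^d$, let
$Q_\chi\subset Q_\infty$ be the set of elements with image $\chi$. Then $Q_0=Q$, because
$Q$ is saturated. Define
\[
A_\chi=(D_0\otimes_{\Z[Q]}\Z[Q_\chi])^\wedge,\qquad D=A_0,\qquad
A_\infty=(D_0\otimes_{\Z[Q]}\Z[Q_\infty])^\wedge=\widehat{\bigoplus}_\chi A_\chi .
\]
Thus $D/\xi=R$. The group $\Gamma=\widehat\Z^d$ acts $R$-linearly on
$R_\infty=A_\infty/\xi$, by $\gamma(x)=\zeta^{\langle\gamma,x\rangle}x$ for
$x\in Q_\infty$. The pairing is taken with the component of $x$ in $\Q^d$.

\begin{lemma}\label{lem:toric}
\begin{enumerate}
\item Each $A_\chi$ is topologically free over $A$.
\item The ring $R_\infty$ is perfectoid and $A_\infty=W(R_\infty^\flat)$.
\item The induced action of $\Gamma$ on $A_\infty$ preserves each $A_\chi$. If
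$a\in\Q^d$ lifts $\chi$, then $\sigma_i$ acts on $A_\chi$ as $q^{a_i}(1+\mu\nabla_i)$ for
an $A$-linear operator $\nabla_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplication by $n$ identifies $N_\infty\subset\frac1nQ$ with $N_\infty\subset Q$.
So $D_0\otimes_{\Z[Q]}\Z[\frac1nQ]$ is a flat, finitely presented $A$-algebra. Its
reduction modulo $(p,\xi)$ descends to a flat algebra over an artinian local subring of
$\mO/p$, since $\mO/p$ is the filtered union of such subrings. This reduction is therefore
a free $\mO/p$-module, and so are its direct summands, as $\mO/p$ is local. By flatness, a
basis of the summand indexed by $\chi$ lifts to a topological basis of $A_\chi$.

(2) The ring $A_\infty/p$ is the completion of an \'etale algebra over the perfect ring
$\mO^\flat\otimes_{\F_p[N_\infty]}\F_p[Q_\infty]$, so it is perfect. By (1) we get
$A_\infty=W(A_\infty/p)$. Thus $(A_\infty,(\xi))$ is a perfect prism, which gives the
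claim \cite[Theorem 3.10]{BS}.

(3) A monomial $x\in Q_\infty$ has compatible $p$-power roots in $A_\infty$. It is
therefore a Teichm\"uller element, and $\gamma(x)=q^{\langle\gamma,x\rangle}x$. On
$A\otimes_{\Z[N_\infty]}\Z[Q]$ this action is trivial modulo $\mu$. By \'etaleness it
extends uniquely to an action on $D$ which is trivial modulo $\mu$. This extension agrees
with the action on $A_\infty$, as both lift the trivial action on $R$. Finally, $Q_\chi$
generates $A_\chi$ topologically over $D$, and $A_\chi$ is $\mu$-torsion free.
\end{proof}

\subsection{Pro-Kummer \'etale covers}

Call a finite subset $\Sigma\subset\mM^{\gp}(\fU)$ \emph{large} if it contains the
coordinates of some chart. The choices of $n$-th roots in $\mM^{\gp}$ of all $s\in\Sigma$
form a finite Kummer \'etale torsor over $U$. It is the base change of the usual Kummer
torsor for an fs log structure over which $\Sigma$ is defined. In the limit over $n$ we
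obtain a torsor $V_\Sigma\to U$ in $X_{\proket}$ under $\Gamma_\Sigma=\widehat\Z^\Sigma$.
Put
\[
S_\Sigma=\widehat\mO^+_X(V_\Sigma),\qquad W_\Sigma=W(S_\Sigma^\flat).
\]

\begin{lemma}\label{lem:cover}
Let $\Sigma$ be large.
\begin{enumerate}
\item The object $V_\Sigma$ is affinoid perfectoid, and the part of $X_{\proket}$ over it
is its pro-\'etale site. For $\fU'=\spf R'$ \'etale over $\fU$ we have
$\widehat\mO_X^+(V_\Sigma\times_UU')=S_\Sigma\hot_RR'$.
\item The normalized \v{C}ech complex of $V_\Sigma\to U$ with values in
$W(\widehat\mO_X^{\flat+})$ is $\mC(\Gamma_\Sigma,W_\Sigma)$. Its map to
$R\Gamma(U,\Ahat)$ is an almost isomorphism modulo $p$.
\item The map $R_\infty\to S_t$ is injective, with cokernel killed by $\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $t\subset\Sigma$. The saturation of $Q$ in
$N_\infty^{\gp}\oplus\frac1n\Z^d$ is $\frac1nQ$. So the $n$-th layer of $V_t$ is
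$U_n=\spa(R_n[1/p],R_n^+)$, where $R_n=R\hot_{\Z[Q]}\Z[\frac1nQ]$ and $R_n^+$ is the
integral closure of $R_n$. Since $R_\infty$ is perfectoid and $p$-torsion free, we have
$\fm\cdot R_\infty[1/p]^\circ\subset R_\infty$ by \cite[\S5]{Sch12}. As $R_n$ is a direct
summand of $R_\infty$, this gives $\fm R_n^+\subset R_n$. Hence the completion of
$\varinjlim R_n^+$ contains $R_\infty$ and is almost equal to it, and the tower is
affinoid perfectoid.

Next, a quasi-compact Kummer \'etale object over $U_m$ becomes strictly \'etale over some
$U_n$. Indeed, locally it is strictly \'etale over the space of extensions of a map
$P^{\gp}\to\mM_{U_m}^{\gp}$ to a group $P'^{\gp}$ containing $P^{\gp}$ with finite index
$r$. Every section of $\mM_{U_m}^{\gp}$ is \'etale locally an $r$-th power on $U_{rm}$.
There the extensions exist locally, and they form an \'etale torsor under the dual of
$P'^{\gp}/P^{\gp}$. As in the fs case \cite[\S5]{DLLZ}, it follows that over $V_t$ we have
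the ordinary pro-\'etale site of a perfectoid tower, with its ordinary structure sheaves.
In particular $V_\Sigma\to V_t$ is pro-finite \'etale.

We can now use the standard facts about that site (\cite[\S\S4--6]{Sch13},
\cite[\S9]{KL}). Pro-finite \'etale covers of an affinoid perfectoid $V$ are affinoid
perfectoid. The value of $\widehat\mO^+$ on $V$ is the completed colimit of the rings
$\mO^+$ in the tower. For a profinite set $T$, sections of $W(\widehat\mO^{\flat+})$ on
$V\times T$ are continuous functions from $T$ to its sections on $V$. The higher
cohomology of $\widehat\mO^{\flat+}$ on $V$ is almost zero. These facts give all the
assertions except the formula in (1). That formula holds because \'etale base change and
completion preserve the property of being integrally closed in the ring obtained by
inverting $p$.
\end{proof}

\subsection{Group cohomology}

\begin{proposition}\label{prop:local}
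The inclusions $D\subset A_\infty\subset W_t$ induce isomorphisms
\[
\eta_{\mu_1}\mC(\Gamma,D)\isom\eta_{\mu_1}\mC(\Gamma,A_\infty)\isom
L\eta_{\mu_1}R\Gamma(U,\Ahat)
\]
in the derived category.
\end{proposition}

\begin{proof}
Let $a$ lift $\chi\ne0$, and choose $i$ with $a_i\notin\Z$. Then $h=q^{a_i}-1$ divides
$\mu_1$, and on $A_\chi$ we have
\[
\sigma_i-1=h\bigl(1+q^{a_i}(\mu/h)\nabla_i\bigr).
\]
The second factor is invertible, since $\mu/h\in\xi A$. So $\mu_1(\sigma_i-1)^{-1}$ is an
endomorphism of $A_\chi$ commuting with $\Gamma$. It yields an $A$-linear null-homotopy of
$\mu_1$ on $\Kos(A_\chi)$. These homotopies extend to the completed sum over all
$\chi\neq0$, which is therefore killed by $L\eta_{\mu_1}$. This gives the first
isomorphism.

For the second we apply Lemma~\ref{lem:almost}(2). By Lemma~\ref{lem:cover}, it remains
to check that $H^*(\Kos(A_\infty)/\mu_1)$ has no nonzero element killed by $W(\fm^\flat)$.
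On $A_\chi/\mu_1$ the operators $\sigma_i-1$ are the scalars $q^{a_i}-1$, and these are
totally ordered by divisibility. Choose topological bases of the $A_\chi$. Then
$\Kos(A_\infty)/\mu_1$ becomes a $p$-completed direct sum of complexes isomorphic to
$\Kos(A/\mu_1;h_j,0,\dots,0)$, where each $h_j$ is $1$ or $\varphi^{-r}(\mu)$ with
$r\ge1$. Its cohomology is a finite sum of copies of the kernel and the cokernel of the
diagonal operator $(h_j)$ on $\widehat\bigoplus_jA/\mu_1$. The kernel lies in
$\prod_jA/\mu_1$. Since the $A/h_j$ are $p$-torsion free, the cokernel is
$\widehat\bigoplus_jA/h_j\subset\prod_jA/h_j$. Neither product has a nonzero element
killed by $W(\fm^\flat)$.
\end{proof}

\section{Comparison with log prismatic cohomology}

This section contains the proof of Theorem~\ref{thm:key}. We keep a small $\fU=\spf R$
and a large set $\Sigma$, and we fix a chart whose coordinates $t$ lie in $\Sigma$.

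\subsection{The sheaf of lifts}

For an object $B$ of $(\fU/(A,N_\infty))_{\Prism}$, put
\[
\mP_\Sigma(B)=\bigl\{(\tilde s)_{s\in\Sigma}\ :\
\tilde s\in\Gamma(\spf B,\mM_B^{\gp})\text{ lifts }f^*s\bigr\}.
\]
By \eqref{eq:lift} this set is nonempty, and it is a torsor under $(1+\xi B)^\Sigma$. Since
$q^a\in1+\xi A$ for $a\in\widehat\Z$, the group $\Gamma_\Sigma$ acts on $\mP_\Sigma$ by
$\gamma\cdot(\tilde s)=(q^{\gamma_s}\tilde s)$. Below, braces denote a completed free
$\delta$-algebra. As a ring, it is a completed polynomial algebra.

\begin{lemma}\label{lem:rep}
For each $n\geq0$, the functor $\mP_\Sigma^{n+1}$ is represented by an object
$E_\Sigma^n$ which is a completed polynomial algebra over $D$. The cosimplicial ring
$E^\bullet_\Sigma$ computes $R\Gamma(\fU,\Prism_\fX)$.
\end{lemma}

\begin{proof}
We first represent $\mP_t$, using Koshikawa's description of free $\delta_{\log}$-rings
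\cite[\S2]{Kos}. Let $E=D\hot_{\Z_p}\Z_p\{y_1,\dots,y_d\}$. For $x\in Q$ with component
$a\in\Z^d$, define
\[
1+p\,\delta_{\log}(x)=\prod_i(1+py_i)^{a_i},\qquad
\varphi(x)=x^p\bigl(1+p\,\delta_{\log}(x)\bigr).
\]
This gives a Frobenius lift on $(A\otimes_{\Z[N_\infty]}\Z[Q])\hot\Z_p\{y\}$, which extends
uniquely to the completely \'etale algebra $E$. With the chart $Q$ and the map
$R=D/\xi\to E/\xi$, the ring $E$ is an object of the site. The basis of
$\Z^d\subset Q^{\gp}$ gives a point of $\mP_t(E)$.

Let $(\tilde t_i)\in\mP_t(B)$. A morphism $E\to B$ inducing this point is forced at every
step. The $\tilde t_i$ and the structure map of $N_\infty$ define
$Q^{\gp}\to\mM_B^{\gp}$, and this map carries $Q$ into $\mM_B$ by \eqref{eq:lift}. By
\'etaleness, the resulting map $A\otimes_{\Z[N_\infty]}\Z[Q]\to B$ extends uniquely to a
map $D\to B$ lifting $R\to B/\xi$. Finally, $\delta^j(y_i)$ must go to
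$\delta^j(\delta_{\log}(\tilde t_i))$. The map so defined respects $\delta_{\log}$ on $Q$,
because it does so on generators of $Q^{\gp}$. Hence it respects $\delta$ on monomials,
and then on all of $E$ by \'etaleness (cf.\ \cite[Lemma 2.18]{BS}). So $E$ represents
$\mP_t$.

In general, $\mP_\Sigma^{n+1}$ is the product of $\mP_t$ with finitely many, say $r$,
torsors under $B\mapsto1+\xi B$. These torsors are trivial over $E$, and $z\mapsto1+\xi z$
is a bijection $B\to1+\xi B$. So the product is represented by $E\{z_1,\dots,z_r\}$, with
the log structure pulled back from $E$. The last assertion holds because $\mP_\Sigma$
covers the final object and the structure sheaf has no higher cohomology on objects of the
site.
\end{proof}

\subsection{Divisibility of normalized cochains}

We regard elements of $E^n_\Sigma$ as functions $f(x_0,\dots,x_n)$ on $\mP_\Sigma^{n+1}$.
The normalized complex $\mN_\Sigma\subset E_\Sigma^\bullet$ consists of the functions which
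vanish whenever $x_{i-1}=x_i$ for some $i$. The group $\Gamma_\Sigma^{n+1}$ acts
$A$-linearly on $E_\Sigma^n$.

\begin{lemma}\label{lem:trivial}
This action is trivial modulo $\mu_1$, and it is continuous.
\end{lemma}

\begin{proof}
The ring $B=E^n_\Sigma/\mu_1$ is $p$-complete and $p$-torsion free, because $E^n_\Sigma$ is
topologically free over $A$. It inherits a Frobenius lift, since $\varphi(\mu_1)=\xi\mu_1$,
and we have $\xi=p$ in $B$. So $B$, with the pulled back log structure, is an object of the
site. All $q^a$ with $a\in\widehat\Z$ equal $1$ in $B$, so the group acts trivially on
$\mP_\Sigma^{n+1}(B)$. In particular it fixes the point given by the projection
$E^n_\Sigma\to B$. This is the first claim. It implies that the $p^r$-th power of any group
element acts trivially modulo $(p,\mu_1)^{r+1}$, which gives the second.
\end{proof}

We can therefore define a map to continuous cochains by
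\[
\rho(f)(\gamma_1,\dots,\gamma_n)=
\bigl(x\mapsto f(x,\gamma_1x,\dots,\gamma_1\cdots\gamma_nx)\bigr)\in E^0_\Sigma .
\]
It is a map of cosimplicial rings. So it restricts to a map of complexes
$\rho:\mN_\Sigma\to\mC(\Gamma_\Sigma,E^0_\Sigma)$ which respects cup products.

\begin{proposition}\label{prop:div}
The map $\rho$ takes values in $\eta_{\mu_1}\mC(\Gamma_\Sigma,E^0_\Sigma)$.
\end{proposition}

\begin{proof}
Let $f\in\mN^n_\Sigma$ and $\gamma_1,\dots,\gamma_n\in\Gamma_\Sigma$. Let $\tau_i$ be the
operator on $E_\Sigma^n$ which translates the arguments $x_i,\dots,x_n$ by $\gamma_i$. Let
$\iota^*:E_\Sigma^n\to E_\Sigma^0$ be restriction to the diagonal. For
$J\subset\{1,\dots,n\}$ and $i\notin J$, the function $\iota^*\prod_{j\in J}\tau_jf$
evaluates $f$ at points with $x_{i-1}=x_i$, so it is zero. Therefore
\[
\rho(f)(\gamma_1,\dots,\gamma_n)=\iota^*\tau_1\cdots\tau_nf
=\iota^*(\tau_1-1)\cdots(\tau_n-1)f .
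\]
By Lemma~\ref{lem:trivial}, this lies in $\mu_1^nE^0_\Sigma$. On a topologically free
module, multiplication by $\mu_1$ is a homeomorphism onto its image. So $\rho(f)$ is
$\mu_1^n$ times a continuous cochain. Likewise $d\rho(f)=\rho(df)$ is divisible by
$\mu_1^{n+1}$.
\end{proof}

\subsection{Construction of the map}

\begin{construction}\label{con:W}
We make the perfect prism $W_\Sigma$, with $f:\spf S_\Sigma\to\fU$, into an object of the
site, without reference to a chart. Let $G=N_\infty^{\gp}\oplus\Z^\Sigma$, viewed as a
constant sheaf on $\fU_{\ett}$. Let $\mG\subset G$ be the preimage of $\mM$ under
$G\to\mM^{\gp}$. Since $G$ surjects onto $\mM^{\gp}/\mO_\fU^\times$, we have $\mG^{\gp}=G$
and $\mG/\mG^\times=\mM/\mO_\fU^\times$. So $\mM$ is the log structure associated with
$\mG$.

On $V_\Sigma$, the tautological roots extend $G\to\mM^{\gp}$ to $G\otimes\Q$. Let
$x\in\mG(\fU')$, where $\fU'=\spf R'$ is \'etale over $\fU$. On $V_\Sigma\times_UU'$ the
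sections $x/p^r$ lie in $\mM$, by saturatedness. The functions they define are integral
over $R'$. By Lemma~\ref{lem:cover}(1) they form an element $x^\flat$ of
$(S_\Sigma\hot_RR')^\flat$. The Witt vectors of this ring are the \'etale lift of
$S_\Sigma\hot_RR'$ to $W_\Sigma$. Thus $x\mapsto[x^\flat]$ is a pre-log structure
$f^{-1}\mG\to\mO_{\spf W_\Sigma}$.

The associated log structure is integral and restricts to $f^*\mM$ modulo $\xi$. In
particular it has $Q$ as a chart, and setting $\delta_{\log}=0$ on $Q$ makes $W_\Sigma$ a
log prism. Locally $\mG$ is generated by $Q$ and $\mG^\times$, and $\mG^\times$ maps to
Teichm\"uller units. So $\delta_{\log}$ vanishes on all of $\mG$, and it does not depend on
the chart.

The basis of $\Z^\Sigma\subset\mG^{\gp}$ is a point $w\in\mP_\Sigma(W_\Sigma)$. It is
classified by a map
\[
e:E^0_\Sigma\lra W_\Sigma .
\]
For $\gamma\in\Gamma_\Sigma$ we have $\gamma[x^\flat]=q^{\langle\gamma,x\rangle}[x^\flat]$.
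Hence $\gamma$, together with $x\mapsto q^{\langle\gamma,x\rangle}x$ on the log structure,
is an automorphism of $W_\Sigma$ in the site. It sends $w$ to $\gamma\cdot w$. This says
that $e$ is $\Gamma_\Sigma$-equivariant.
\end{construction}

Combining this with Proposition~\ref{prop:div} and Lemma~\ref{lem:cover}(2), we obtain
\begin{equation}\label{eq:map}
R\Gamma(\fU,\Prism_\fX)\cong\mN_\Sigma\xrightarrow{\ e\circ\rho\ }
\eta_{\mu_1}\mC(\Gamma_\Sigma,W_\Sigma)\lra L\eta_{\mu_1}R\Gamma(U,\Ahat).
\end{equation}
This map commutes with Frobenius, since $e$ and $\rho$ are built from maps of
$\delta$-rings.

It is also functorial. Let $g:\fU'\to\fU$ be any $\mS$-map between small objects, possibly
of different log formal schemes. Let $\Sigma'$ be a large set containing $g^*\Sigma$. An
object $B$ over $\fU'$ gives an object over $\fU$, by pulling back the extension
\eqref{eq:lift} along $g^*\mM_\fU\to\mM_{\fU'}$. A lift of $s$ to the new object is the
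same as a lift of $g^*s$ to $B$. This gives a map $E^\bullet_\Sigma\to E^\bullet_{\Sigma'}$
which computes the pullback on prismatic cohomology. Restricting the choice of roots gives
$\Gamma_{\Sigma'}\to\Gamma_\Sigma$ and $W_\Sigma\to W_{\Sigma'}$. The latter map respects
the elements $[x^\flat]$, and hence the points $w$. So $e\circ\rho$ is strictly functorial
in the pair $(\fU,\Sigma)$.

Taking the filtered colimit over $\Sigma$, we obtain a map of presheaves of complexes on
the small objects. The outer maps in \eqref{eq:map} come from the natural maps from
\v{C}ech to derived cohomology. Since $L\eta$ commutes with sheafification, the result is a
functorial, Frobenius equivariant map
\begin{equation}\label{eq:global}
\Prism_\fX\lra L\eta_{\mu_1}\mK .
\end{equation}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
It suffices to show that \eqref{eq:map} is an isomorphism, and by functoriality we may take
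$\Sigma=t$. By the proof of Lemma~\ref{lem:rep}, the map $e$ is then the composite
$E\to D\subset W_t$ which sends all $\delta^j(y_i)$ to $0$. In view of
Proposition~\ref{prop:local}, we have to show that
\[
\mN_t\lra\eta_{\mu_1}\mC(\Gamma,D)
\]
is a quasi-isomorphism.

On $D$ we have $\sigma_i-1=\mu_1\xi\nabla_i$. So the degree $n$ term of
$\eta_{\mu_1}\Kos(D)$ is $\mu_1^n\Kos(D)^n$, and the reduction of this complex modulo $\xi$
is $\eta_{\zeta_p-1}\Kos(R)$. By \eqref{eq:kos}, it follows that
$\eta_{\mu_1}\mC(\Gamma,D)$ is derived $\xi$-complete, and that its reduction modulo $\xi$
maps quasi-isomorphically to $\eta_{\zeta_p-1}\mC(\Gamma,R)$. The complex $\mN_t$ is
derived $\xi$-complete as well. By derived Nakayama, it suffices to show that the
$R$-linear maps
\begin{equation}\label{eq:HT}
H^n(\mN_t/\xi)\lra H^n\bigl(\eta_{\zeta_p-1}\mC(\Gamma,R)\bigr)
\end{equation}
are bijective. The action on $R$ is trivial, so the target is free on the classes
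\[
(\zeta_p-1)^n\,\pi_{i_1}\cup\dots\cup\pi_{i_n},\qquad i_1<\dots<i_n .
\]

Define $u_i\in\mN_t^1$ by the equation
$\tilde t_i(x_1)=(1+\xi u_i(x_0,x_1))\,\tilde t_i(x_0)$. Then
\[
1+\xi u_i(x_0,x_2)=(1+\xi u_i(x_0,x_1))(1+\xi u_i(x_1,x_2)),
\]
so $u_i$ is a cocycle modulo $\xi$. For $a\in\Gamma=\widehat\Z^d$ we have
\[
\rho(u_i)(a)=\frac{q^{a_i}-1}{\xi}=\mu_1\,\frac{q^{a_i}-1}{\mu}
\equiv(\zeta_p-1)\,\pi_i(a)\pmod\xi .
\]
The cup products of the $u_i$ therefore map to the basis above, and \eqref{eq:HT} is
surjective. By Theorem~\ref{thm:kos}(1), its source is also free of rank $\binom dn$. A
surjection between free modules of the same finite rank is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Frobenius is an automorphism of $A$ and of $\mK$, and $\varphi(\mu_1)=\mu$. Hence
\[
\varphi^*\Prism_\fX\cong\varphi^*L\eta_{\mu_1}\mK=L\eta_\mu\varphi^*\mK
\cong L\eta_\mu\mK=A\Omega^{\log}_\fX,
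\]
compatibly with Frobenius. Now apply $R\Gamma(\fX_{\ett},-)$, which commutes with
$\varphi^*$. The left side is already derived complete.
\end{proof}

\section{The de Rham and crystalline comparisons}

These three comparisons now follow from the corresponding properties of $\Prism_\fX$. The
Bockstein argument for the first is that of \cite{BMS1}. The other two are deduced from
the prismatic comparison in \cite{DY} as well.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Since $\mu=\xi\mu_1$, Theorem~\ref{thm:key} gives
$A\Omega_\fX^{\log}\cong L\eta_\xi\Prism_\fX$. By \eqref{eq:eta} and
Theorem~\ref{thm:kos}(1),
\[
A\Omega^{\log}_\fX/\xi\cong\bigl(\mH^\bullet(\Prism_\fX/\xi),\beta\bigr)
\cong\Omega^\bullet_{\fX/\mS}.
\]
It remains to take cohomology on $\fX_{\ett}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4) and (5)]
Let $(B,J)$ be either $(W(k),(p))$ or $(\Acris,\ker(\Acris\to\mO/p))$. Let $Y$ be the base
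change of $\fX$ to $B/J$. Multiplication by $p$ is bijective on $N_\infty$. So the relative
Frobenius of $Y$ is identified, on characteristic monoids, with multiplication by $p$. This
map is exact because the monoids are saturated. Thus $Y$ is of Cartier type.

The image of $\varphi(\xi)$ in $B$ is a unit multiple of $p$. So the composite of $\varphi$
with $A\to B$, together with multiplication by $p$ on $N_\infty$, is a map of pre-log
prisms $(A,(\xi),N_\infty)\to(B,(p),N_\infty)$. The induced map $\mO\to B/p$ is the
projection to $B/J$ followed by $\psi$. Part (3) and Theorem~\ref{thm:kos}(2), (3) now give
Frobenius equivariant isomorphisms
\begin{align*}
R\Gamma_{\Ainf}(\fX)\hot^L_AB
&\cong R\Gamma_{\Prism}(\fX/(A,N_\infty))\hot^L_{A,\varphi}B\\
&\cong R\Gamma_{\Prism}(\psi^*Y/(B,N_\infty))
\cong R\Gamma_{\mathrm{logcrys}}(Y/(B,N_\infty)).\qedhere
\end{align*}
\end{proof}

\section{The \'etale comparison}\label{sec:etale}

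In this last section $C$ is algebraically closed and $X$ is proper. The hard part of a
primitive comparison theorem is a finiteness statement. With constant coefficients, the de
Rham comparison supplies it. Cohomology of $X$ is taken on $X_{\proket}$. For $\Z/p^n$ it
agrees with the cohomology of $X_{\ket}$, by the formal properties of pro-sites
\cite[\S3]{Sch13}, \cite[\S5.1]{DLLZ}.

Put $L=R\Gamma_{\Ainf}(\fX)$ and consider the natural map
\begin{equation}\label{eq:isog}
L\lra R\Gamma(X,\Ahat).
\end{equation}
The cone of $L\eta_\mu\mK\to\mK$ is bounded below, and each of its cohomology sheaves is
killed by a power of $\mu$. So each cohomology group of the cone of \eqref{eq:isog} is
killed by a power of $\mu$.

\begin{proposition}\label{prop:primitive}
The groups $H^i(X,\F_p)$ are finite, and they vanish for large $i$. The map
\[
H^i(X,\F_p)\otimes_{\F_p}\mO^\flat\lra H^i(X,\widehat\mO_X^{\flat+})
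\]
is injective, and its cokernel is killed by $\fm^\flat$.
\end{proposition}

\begin{proof}
A flat formal $\mO$-scheme, locally of finite presentation, is proper if its generic fiber
is \cite[\S4]{Temkin}. So $\fX$ is proper. By Theorem~\ref{thm:main}(2), the complex
$L/(p,\xi)$ is the log de Rham cohomology of the proper, flat, finitely presented scheme
$\fX_{\mO/p}$. It is therefore perfect over $\mO/p$. By Theorem~\ref{thm:main}(3), $L/p$ is
derived $\xi$-complete. Hence $L/p$ is perfect over $\mO^\flat$.

Let $\varpi\in\mO^\flat$ be the image of $\mu$, and put
$H^i=H^i(X,\widehat\mO_X^{\flat+})$. Reducing \eqref{eq:isog} modulo $p$ gives a map
$H^i(L/p)\to H^i$. Its source is finitely generated, and its kernel and cokernel are killed
by a power of $\varpi$. As $X$ is quasi-compact and separated, we have
$H^i(X,\widehat\mO_X^\flat)=H^i[1/\varpi]$. This is therefore a finite dimensional
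$C^\flat$-vector space, which is zero for large $i$.

Frobenius is bijective on $H^i$, and $C^\flat$ is algebraically closed. By Lang's theorem,
$\varphi-1$ is surjective on $H^i[1/\varpi]$, and its kernel is an $\F_p$-structure on this
space. The Artin--Schreier sequence
\[
0\lra\F_p\lra\widehat\mO_X^\flat\xrightarrow{\ \varphi-1\ }\widehat\mO_X^\flat\lra0
\]
is exact. Indeed, by Lemma~\ref{lem:cover}(1) this can be checked on affinoid perfectoids,
where it follows by tilting finite \'etale covers. We conclude that
$H^i(X,\F_p)\otimes C^\flat=H^i[1/\varpi]$.

So the map in the statement is injective, and its cokernel is a torsion module. A power of
$\varpi$ carries $H^i$ into a finitely generated submodule, so the cokernel is killed by
some $\varpi^c$. Frobenius is bijective on the source and on the target, and hence on the
cokernel. The cokernel is thus killed by $\varpi^{c/p^r}$ for every $r$.
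\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The complex $T=R\Gamma_{\ket}(X,\Z_p)=R\varprojlim_nR\Gamma(X,\Z/p^n)$ is derived
$p$-complete, and $T/p$ is perfect by Proposition~\ref{prop:primitive}. So $T$ is perfect
over $\Z_p$, and
\[
T\otimes^L_{\Z_p}A\lra R\Gamma(X,\Ahat)
\]
is a map of derived $p$-complete complexes. By Proposition~\ref{prop:primitive} and
Lemma~\ref{lem:almost}(1), the cohomology of its cone is killed by $\mu$. Thus both this
map and \eqref{eq:isog} become isomorphisms after inverting $\mu$. Both are functorial in
$\fX$.
\end{proof}

\end{document}
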